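\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dv}{div}

\title{Hypergeometric Summations on Abelian Varieties\\
Reduce to the Elliptic Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We use interpolation to show that the hierarchy of ordinary, basic and
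elliptic hypergeometric summations does not continue to series whose term
ratios are abelian functions. Outside a degenerate class, a summand that admits
creative telescoping is elliptic up to a telescoping term. For terminating sums
with a free variable, we show that every linear recurrence, and hence every
closed form, comes from creative telescoping. We apply these results to Riemann
theta functions and to Bhargava's cubic theta function.

\medskip\noindent
\emph{Key words:} elliptic hypergeometric series; abelian functions;
interpolation; creative telescoping; cubic theta functions

\noindent
\emph{2020 Mathematics Subject Classification:} 33D15; 33E05; 33F10; 14K25; 39A06
\end{abstract}

\section{Introduction}\label{sec:intro}

The summations of Dougall, of Jackson, and of Frenkel and Turaev~\cite{FT}
evaluate series whose term ratio is, respectively, a rational, a trigonometric
and an elliptic function of the summation index. The next entry in this list
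would be the abelian functions, that is, the periodic quotients of theta
functions in several variables. It is natural to ask whether they give a fourth
level of the theory.

Several identities point in this direction. Spiridonov~\cite{Sp06} extended a
summation of Warnaar~\cite{Wa} to Riemann surfaces of arbitrary genus, and
Gasper and Schlosser~\cite{GS} found summations with several independent bases
and nomes. These results rest on sums that telescope. Schlosser and
Yoo~\cite{SY}, building on the elliptic Taylor theorem of~\cite{Sc}, obtained
extensions of Jackson's summation which involve Bhargava's cubic theta
function~\cite{Bh}, a theta function of genus two. In their sums only one of its
two arguments moves with the summation index, so the term ratio is still
elliptic. As far as we know, it has been open whether a summation with abelian
term ratios can escape both of these mechanisms.

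Here we give a negative answer. Let $T(n,k)$ be a term whose ratios in $n$ and
in $k$ are abelian functions, on an abelian variety of any dimension. Suppose
that it contains shifted factorials of two different slopes, as do the lengths
$k$ and $n-k$ in a binomial coefficient. Our main result,
Theorem~\ref{thm:main}, says that if $T$ admits creative telescoping, then
either $T$ itself telescopes, or it differs by a telescoping term from an
elliptic hypergeometric term. In the second case all its shifted factorials have
the same nome and the same base, up to isogeny. Thus higher genus, independent
nomes and independent bases are all excluded.

This result alone would leave room for identities which are true but have no
proof by creative telescoping. Theorem~\ref{thm:free} rules them out when the
sum contains a free variable, as the sums arising from the Taylor expansions of
\cite{Sc,SY} do. It shows that every linear recurrence of such a sum comes from
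creative telescoping, and it applies in the elliptic case as well. As an
application, we prove that the Frenkel--Turaev sum satisfies no linear
recurrence at all once its theta function is replaced by a Riemann theta
function of genus at least two, or by the cubic theta function.

The closest earlier results known to us are of two kinds. Wilf and
Zeilberger~\cite{WZ} proved that creative telescoping succeeds for proper
ordinary and basic hypergeometric terms, and Abramov~\cite{Ab03} and Chen, Hou
and Mu~\cite{CHM} determined exactly when it succeeds in these two settings.
Their criteria use reductions of rational functions of one variable, which are
not available in higher dimension. Spiridonov and Zhedanov~\cite{SZ} showed that
a divided difference operator which lowers rational functions of one variable
forces their poles onto an elliptic grid. We borrow Abramov's bound for
denominators~\cite{Ab95} and an argument from the Ore--Sato theorem
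(see~\cite{AP}). The main new step is to construct the telescoping certificate
on infinitely many subvarieties, where it is given by terminating sums, and then
to interpolate.

Our results have three limits. They concern single sums. The summand has to be
hypergeometric in both $n$ and $k$, so series built from arbitrary sequences of
points on a Riemann surface are not covered. For an identity without a free
variable, we only exclude a proof by creative telescoping.

The remainder of this section fixes the terminology and collects the facts on
abelian varieties that we need.

\subsection{Abelian hypergeometric terms}

Throughout, $X$ is a complex abelian variety, written additively, and
$\F=\C(X)$ is its field of abelian functions. Topological terms refer to the
Zariski topology, and $G^\circ$ denotes the identity component of an algebraic
group $G$.

We fix two points $\sigma,\tau\in X$ which generate a dense subgroup, and we
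think of $n\tau+k\sigma$ as the pair $(n,k)$. (Density can be arranged by
shrinking $X$ and splitting $n$ and $k$ into residue classes.) The free abelian
group $\Lambda$ on the symbols $\sigma,\tau$ acts on $X$ by translation. Since
$X$ is connected, every subgroup of finite index in $\Lambda$ has dense image.
We write $f^v(x)=f(x+v)$, and use the same notation for the pull-back of a
divisor.

An \emph{abelian hypergeometric term} $T$ is given by two functions
$\rho_\sigma,\rho_\tau\in\F^\times$ with
$\rho_\sigma\rho_\tau^\sigma=\rho_\tau\rho_\sigma^\tau$. They stand for the
ratios $T(n,k+1)/T(n,k)$ and $T(n+1,k)/T(n,k)$. They extend uniquely to a family
$(\rho_v)_{v\in\Lambda}$ with $\rho_{v+w}=\rho_v\rho_w^v$. We treat $T$ as a
symbol satisfying $T^v=\rho_vT$, so that $\Lambda$ acts on the one-dimensional
space $\F T$. Each nonzero element of $\F T$ is again such a term.

For example, let $\Theta$ be a theta function on an abelian variety $A$, and put
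\begin{gather}\label{fact}
[a]_k=\prod_{j=0}^{k-1}\Theta(a+jq).
\end{gather}
Balanced quotients of factorials $[a]_{\alpha k+\beta n}$ are terms on
$X=A\times A$, with $\sigma=(q,0)$ and $\tau=(0,q)$. A larger $X$ accommodates
several theta functions and several bases at once.

Let $H_\sigma$ be the identity component of the closure of $\Z\sigma$. We call
$T$ \emph{elliptic} if $\rho_\sigma$ is invariant under an abelian subvariety of
codimension one in $H_\sigma$. For fixed $n$, the term ratio is then an elliptic
function of $k$ (on each residue class, if the closure of $\Z\sigma$ is
disconnected). This is the usual definition of an elliptic hypergeometric
series, see \cite[Chapter~11]{GR} and \cite{Sp02}.

\subsection{Telescoping and essential divisors}

Put $\Delta G=G^\sigma-G$. A term $T$ is \emph{summable} if $T=\Delta G$ for
some $G\in\F T$. It \emph{has a telescoper} \cite{Ze} if
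\begin{gather}\label{tel}
\sum_{j=0}^r p_j\,T^{j\tau}=\Delta G
\end{gather}
for some $G\in\F T$ and some $\sigma$-invariant functions $p_0,\dots,p_r\in\F$,
not all zero. The case $r=1$ includes all Wilf--Zeilberger pairs.

The shifted factorials in $T$ can be detected from its term ratio. For a prime
divisor $D\subset X$ with infinite $\sigma$-orbit, let
\begin{gather*}
e(D)=\sum_{j\in\Z}\ord_{D+j\sigma}\rho_\sigma .
\end{gather*}
We call $D$ \emph{essential} if $e(D)\ne0$. This number is the same for all
nonzero elements of $\F T$. The identity
$\rho_\sigma^v/\rho_\sigma=\rho_v^\sigma/\rho_v$ shows that $e(D+v)=e(D)$ for
$v\in\Lambda$. The essential divisors form finitely many $\sigma$-orbits, so
each of them is fixed by some $\nu=m\tau-j\sigma$ with $m\ge1$. The ratio $j/m$
is uniquely determined, and we call it the \emph{slope} of $D$.

For instance, an uncancelled factorial $[a]_{k+sn}$ gives essential divisors of
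slope $s$. A single factor such as $\Theta(a+2kq)$ gives none.

We call an essential divisor $D$ \emph{elliptic} if it is a translate of an
abelian subvariety. It is then a fibre of the quotient map $\chi\colon X\to E$
by that subvariety, where $E$ is an elliptic curve. The point $q=\chi(\sigma)$
has infinite order. The pair $(E,q)$ records the nome and the base of the
corresponding factorial.

\subsection{Facts on abelian varieties}

Let $\pi\colon V\to Y$ be a smooth morphism of smooth projective varieties with
connected fibres. A prime divisor of $V$ is \emph{vertical} if it is the
preimage of a prime divisor of $Y$, and \emph{horizontal} otherwise. For an
effective divisor $\Pi$, let $L(\Pi)$ be the $\C(Y)$-vector space of rational
functions whose horizontal poles are bounded by $\Pi$. We write $\mm_D^s$ for
the set of functions of order at least $s$ along a prime divisor $D$, and
$\mm_D=\mm_D^1$. These notations are applied componentwise to vectors.

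The main example is $X\to X/J$, where $J$ is an abelian subvariety. The vertical
divisors are then the $J$-invariant ones. We call the others
\emph{$J$-horizontal} and write $L_J(\Pi)$. A set of functions is
\emph{$J$-bounded} if it lies in some $L_J(\Pi)$.

We use the same terms for divisors on a $J$-invariant prime divisor $D$. The
singular locus of $D$ is $J$-invariant, so orders along $J$-horizontal prime
divisors of $D$ are defined. Since $J$ is connected, the components of a
$J$-invariant set are $J$-invariant. Consequently, if $f\in L_J(\Pi)$ is regular
along $D$ and $D$ is not a component of $\Pi$, then the $J$-horizontal poles of
$f|_D$ are bounded by $\Pi|_D$.

We need the following three known results.
\begin{itemize}
\item[(A1)] The space $L(\Pi)$ is finite-dimensional. Over a dense open subset
of $Y$, the sheaf $\pi_*\mathcal O(\Pi)$ is locally free and commutes with base
change \cite[Section~5]{Mu}.

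\item[(A2)] For a divisor $S$ on an abelian variety $H$, the map
$\phi_S(h)=[S+h]-[S]$ is a homomorphism $H\to\Pic^0(H)$ which depends only on
the algebraic equivalence class of $S$ \cite[Sections~6 and~8]{Mu}. If $S$ is
effective and the classes in $\phi_S(J)$ restrict trivially to an abelian
subvariety $J$, then $S$ is $J$-invariant. (On a general coset of $J$, the
divisor $S$ is effective and algebraically trivial, hence zero.)

\item[(A3)] By Faltings' theorem~\cite{Fa}, a closed subset of a complex abelian
variety meets a finitely generated subgroup $\Gamma$ in a finite union of cosets
of subgroups of $\Gamma$. We use two consequences. If $\Z q$ is dense, a proper
closed subset contains only finitely many multiples of $q$. An irreducible curve
containing infinitely many points of $\Gamma$ is a translate of an elliptic
curve.
\end{itemize}

\section{Interpolation and sums with a free variable}\label{sec:free}

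Both of our theorems depend on the following interpolation principle. For a
finite-dimensional affine $\C(Y)$-subspace $\mathcal L\subset\C(V)^r$ and a
general point $y\in Y$, let $\mathcal L|_y$ be the affine span of the
restrictions of a fixed affine basis to the fibre over $y$.

\begin{Lemma}\label{lem:int}
Let $\mathcal L_1,\dots,\mathcal L_s$ be finite-dimensional affine
$\C(Y)$-subspaces of $\C(V)^r$. They have a common point if one of the following
holds.
\begin{itemize}
\item[\rm(a)] The spaces $\mathcal L_j|_y$ have a common point for all $y$ in a
dense subset of $Y$.
\item[\rm(b)] The sets $\mathcal L_j+\mm_D$ have a common point for infinitely
many vertical prime divisors $D$.
\end{itemize}
\end{Lemma}

\begin{proof}
Write $\mathcal L_j=a_j+W_j$ with $W_j$ linear, and put
\begin{gather*}
a=(a_j-a_1)_{j\ge2},\qquad W=\{(w_j-w_1)_{j\ge2}\colon w_j\in W_j\}.
\end{gather*}
Suppose there is no common point. Then $a\notin W$. If $e_1,\dots,e_d$ is a
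basis of $W$, the vectors $a,e_1,\dots,e_d$ are linearly independent over
$\C(Y)$. By (A1), they remain independent on the fibre over each point, closed
or not, of a dense open subset of $Y$. This contradicts (a).

In case (b), choose $D$ so that its image $\bar D$ meets this open subset. A
common point gives $a-\sum_l\alpha_le_l\in\mm_D$ with $\alpha_l\in\C(Y)$.
Multiply by the least nonnegative power of a local equation of $\bar D$ that
makes all coefficients regular, and restrict to $D$. The result is a nontrivial
linear relation over $\C(\bar D)$, which is again a contradiction.
\end{proof}

By finite dimensionality, an infinite family of such spaces has a common point
as soon as each finite subfamily has one.

We now let a term depend on a variable $z$ in a smooth projective variety $Z$.
Thus $\rho_\sigma$ and $\rho_\tau$ are compatible rational functions on
$Z\times X$, and $\Lambda$ acts on the second factor. For a function $f$ on
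$Z\times X$, write $f(n,k)$ for its restriction to $Z\times\{n\tau+k\sigma\}$.
We say that $(n,k)$ is \emph{general} if $n\tau+k\sigma$ avoids a suitable
proper closed subset of $X$.

Let $T(n,k)\in\C(Z)^\times$, for $0\le k\le n$, be an array whose ratios in $k$
and $n$ are $\rho_\sigma(n,k)$ and $\rho_\tau(n,k)$ for general $(n,k)$. We call
$z$ a \emph{free variable} if $\rho_\sigma$ depends on $z$, and if no prime
divisor of $Z$ is a zero of one of the quotients $T(n,k+1)/T(n,k)$ and a pole of
another.

\begin{Example}
Suppose that $z$ enters only through the Taylor basis of \cite{Sc,SY}, which in
the notation~\eqref{fact} is
\begin{gather*}
\frac{[a+z]_k\,[a-z]_k}{[c+z]_k\,[c-z]_k}.
\end{gather*}
For generic $a$ and $c$, the interpolation nodes and the poles have no component
in common, so $z$ is a free variable.
\end{Example}

\begin{Theorem}\label{thm:free}
Let $z$ be a free variable of $T$, and put $\Phi(n)=\sum_{k=0}^nT(n,k)$. Suppose
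that
\begin{gather}\label{rec}
\sum_{j=0}^rp_j(n)\Phi(n+j)=0
\end{gather}
for all large $n$, where the $p_j\in\C(Z\times X)$ are $\sigma$-invariant. Then
there is $u\in\C(Z\times X)$ such that
\begin{gather*}
\sum_{j=0}^rp_jT^{j\tau}=\Delta(uT).
\end{gather*}
\end{Theorem}

\begin{proof}
Put $f=\sum_jp_j\rho_{j\tau}$. We need a fixed point of the affine map
$\sigma*u=\rho_\sigma u^\sigma-f$. Denote its iterates by $(j\sigma)*u$, for
$j\in\Z$. We work with the projection $Z\times X\to X$, and let $\Pi$ be the sum
of the polar divisors of the functions $p_j\rho_{j\tau}$.

For large $n$ and $0\le k\le n$, define $u_{n,k}\in\C(Z)$ by
\begin{gather}\label{two}
u_{n,k}T(n,k)=\sum_{j=0}^rp_j(n)\sum_{l=0}^{k-1}T(n+j,l)
=-\sum_{j=0}^rp_j(n)\sum_{l=k}^{n+j}T(n+j,l).
\end{gather}
The second equality is \eqref{rec}. For general $(n,k)$ with $k<n$ we have
\begin{gather}\label{step}
u_{n,k}=\rho_\sigma(n,k)\,u_{n,k+1}-f(n,k).
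\end{gather}

Let $P$ be a prime divisor of $Z$. As $z$ is free, $\ord_PT(n,l)$ is either
nonincreasing in $l$ for every $n$, or nondecreasing in $l$ for every $n$. Use
the first sum in \eqref{two} in the first case and the second sum in the second
case. Either way,
\begin{gather*}
\ord_Pu_{n,k}\ge\min_j\ord_P\frac{p_j(n)T(n+j,k)}{T(n,k)}.
\end{gather*}
Hence, for general $(n,k)$, the poles of $u_{n,k}$ are bounded by the
restriction of $\Pi$. By (A1), $u_{n,k}$ lies in the restriction of $L(\Pi)$.

Fix $N$. By \eqref{step}, for general $(n,k)$ with $n$ large and
$N\le k\le n-N$, the function $u_{n,k}$ lies in the restrictions of all the
spaces $(j\sigma)*L(\Pi)$ with $|j|\le N$. These points $(n,k)$ are dense in
$X$, because the closure of the semigroup generated by $\tau$ and $\tau+\sigma$
is a group. By Lemma~\ref{lem:int}(a), the spaces have a common point. Since $N$
is arbitrary, there is $u$ with $(j\sigma)*u\in L(\Pi)$ for all $j\in\Z$.

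Put $h=\sigma*u-u$ and suppose that $h\ne0$. For every $j\ge1$,
\begin{gather}\label{bdd}
\rho_{j\sigma}h^{j\sigma}=((j+1)\sigma)*u-(j\sigma)*u\in L(\Pi).
\end{gather}
Restrict to a general $(n,k)$ with $0\le k\le n-j$, and measure degrees on $Z$
by a fixed ample class. The function $\rho_{j\sigma}(n,k)$ is a product of $j$
nonconstant term ratios, among which no cancellation occurs. So its polar
divisor has degree at least $j$. The degrees of $\Pi$ and of the zero divisor of
$h^{j\sigma}$ do not depend on $j$. For large $j$ this contradicts \eqref{bdd}.
Therefore $h=0$.
\end{proof}

\begin{Remark}
A closed form for $\Phi(n)$ means that $\Phi(n+1)/\Phi(n)$ is given by a
$\sigma$-invariant function on $Z\times X$. This is the case $r=1$ of
\eqref{rec}. Finite sums of closed forms also satisfy such recurrences. Some
hypothesis on $T$ is to be expected in Theorem~\ref{thm:free}, because sums can
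vanish by symmetry. Already in the ordinary case, $(n-2k)\binom nk^3$ has sum
zero but is not summable.
\end{Remark}

\section{Reduction to the elliptic case}\label{sec:main}

Let $D$ be an essential divisor of a term $T$. Choose
$\nu\in\Lambda\setminus\Z\sigma$ with $D+\nu=D$. After replacing $\nu$ by a
multiple, we may assume that the closure $H$ of $\Z\nu$ is connected. Then $D$
is $H$-invariant, and the multiples of $\sigma$ are dense in $Y=X/H$. Let
$\mu=\pm\sigma$, with the sign of $e(D)$, and put
\begin{gather*}
D_i=D-i\mu,\qquad\text{so that}\qquad\sum_{i\in\Z}\ord_{D_i}\rho_\mu=|e(D)|>0.
\end{gather*}

We attach to $D$ an abelian subvariety $J(D)\subset H$. Suppose that $D$ is
elliptic, with pair $(E,q)$, and that there is a homomorphism $\psi\colon H\to E$
for which $\psi(\nu)$ is a nonzero multiple of $q$. Then we put
$J(D)=(\ker\psi)^\circ$. This is well defined, because $\Z\nu$ is dense in $H$
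and so any two such homomorphisms have a common nonzero multiple. In all other
cases we put $J(D)=H$.

The next lemma is the point where the elliptic case separates from all others.

\begin{Lemma}\label{lem:den}
Let $J=J(D)$, let $R\in\GL_r(\F)$, and let $\Pi$ be an effective divisor on $X$.
There is an effective divisor $\Pi'$ with the following property, for all but
finitely many $i$. If $u,g\in\C(D_i)^r$ satisfy
\begin{gather}\label{nueq}
u=Ru^\nu+g,
\end{gather}
and the $J$-horizontal poles of $g$ are bounded by $\Pi|_{D_i}$, then those of
$u$ are bounded by $\Pi'|_{D_i}$.
\end{Lemma}

\begin{proof}
Enlarge $\Pi$ so that it bounds the poles of $R$ and $R^{-1}$. Discard the $i$
for which $D_i$ is a component of $\Pi$. Let $P$ denote a $J$-horizontal prime
divisor of $D_i$. It is also $H$-horizontal. Hence it dominates the image
$\bar D_i$ of $D_i$ in $Y$, and its translates $P+j\nu$ are distinct.

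We claim that there is $m_0$ such that, for all but finitely many $i$ and all
$P$,
\begin{gather}\label{disp}
P\subset\Pi\quad\text{and}\quad P+m\nu\subset\Pi\qquad\Longrightarrow\qquad|m|\le m_0.
\end{gather}

Only the $J$-horizontal components of $\Pi$ can contain $P$ or its translates.
Let $\Sigma$ be their union. Pass to a finite extension of $\C(Y)$ over which
the generic fibre of $X\to Y$ has a point and $\Sigma$ splits into geometrically
irreducible components. Spreading out gives a dense open subset $Y_0\subset Y$,
an irreducible finite \'etale cover $Y'\to Y_0$, and an $H$-equivariant
identification $X\times_YY'=H\times Y'$. It also gives finitely many flat
families $S_a(y)$, $y\in Y'$, of prime divisors of $H$, whose union is the fibre
of $\Sigma$.

Each family defines a morphism $s_a\colon Y'\to\Pic(H)$, $y\mapsto[S_a(y)]$, and
a homomorphism $\phi_a=\phi_{S_a(y)}$ which does not depend on $y$. By (A2),
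\begin{gather}\label{phiJ}
\phi_a(J)\ne0.
\end{gather}
In particular, $\phi_a(\nu)$ has infinite order.

Discard the $i$ for which $\bar D_i$ misses $Y_0$, and fix an irreducible
component $\tilde D_i$ of the preimage of $\bar D_i$ in $Y'$. Suppose that $P$
and $P+m\nu$ lie in $\Sigma$. For general $y\in\tilde D_i$, a component of the
fibre of $P$ is some $S_a(y)$, and its translate by $m\nu$ is some $S_b(y)$. One
pair $(a,b)$ occurs for a dense set of $y$. Therefore
\begin{gather}\label{res}
s_b-s_a=m\phi_a(\nu)\qquad\text{on }\tilde D_i.
\end{gather}
If $s_b-s_a$ is constant on $Y'$, this allows at most one value of $m$. We take
$m_0$ to bound these finitely many values. It remains to fix a pair for which
$s=s_b-s_a\colon Y'\to\Pic^0(H)$ is not constant, and to show that \eqref{res}
can hold for only finitely many $i$.

\emph{Case 1: $D$ is not elliptic.} Choose a holomorphic one-form on $\Pic^0(H)$
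whose pull-back $\omega$ under $s$ is nonzero. Identify the tangent spaces of
$Y$ and $Y'$ with $\Lie Y$, and put
\begin{gather*}
\Omega(y,\xi)=\prod_{y'\mapsto y}\omega_{y'}(\xi),\qquad y\in Y_0,\quad\xi\in\Lie Y.
\end{gather*}
This is a nonzero regular function. The divisor $\bar D_0$ is not a translate of
an abelian subvariety. So its tangent hyperplanes at smooth points are not all
equal, and their union is dense in $\Lie Y$. We can thus choose a smooth point
$d\in\bar D_0$ and a vector $\xi$ tangent to $\bar D_0$ at $d$ such that
$\Omega(\cdot,\xi)\not\equiv0$.

If \eqref{res} holds, then $\omega$ vanishes on vectors tangent to $\tilde D_i$,
and $\tilde D_i$ maps onto $\bar D_i\cap Y_0$. Hence the point $d-i\mu$ lies
either outside $Y_0$ or in the zero set of $\Omega(\cdot,\xi)$. By (A3), this
happens for only finitely many $i$.

\emph{Case 2: $D$ is a fibre of $\chi\colon X\to E$.} The map $\chi$ factors
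through $Y$. Suppose that \eqref{res} holds for infinitely many $i$, with values
$m=m_i$. Then the morphism
\begin{gather*}
(\chi,s)\colon\ Y'\to E\times\Pic^0(H)
\end{gather*}
contracts infinitely many divisors $\tilde D_i$ to the distinct points
$(\chi(D)-i\chi(\mu),\,m_i\phi_a(\nu))$. A morphism whose image has dimension at
least two contracts only finitely many divisors to points. So the closure of the
image is a curve. By (A3), it is a translate of an elliptic curve $C$.

Both projections of $C$ have finite kernel, since $\chi$ and $s$ are not
constant. Subtracting two of the above points gives $(lq,m\phi_a(\nu))\in C$
with $l\ne0$, and then also $m\ne0$. It follows that the second projection is an
isogeny from $C$ onto $\phi_a(H)$. Compose $m\phi_a$ with the dual isogeny and
then with the first projection. This gives a homomorphism $\psi\colon H\to E$
for which $\psi(\nu)$ is a nonzero multiple of $q$, and
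$(\ker\psi)^\circ=(\ker\phi_a)^\circ$. By the definition of $J$ we get
$\phi_a(J)=0$, contrary to \eqref{phiJ}. This proves \eqref{disp}.

We finish with Abramov's argument~\cite{Ab95}. Let $o_j\ge0$ be the order of the
pole of $u$ along $P+j\nu$, and let $d_j$ be the multiplicity of $P+j\nu$ in
$\Pi|_{D_i}$. Equation \eqref{nueq} and its equivalent form $u^\nu=R^{-1}(u-g)$
give
\begin{gather*}
o_j\le o_{j+1}+d_j,\qquad o_{j+1}\le o_j+2d_j.
\end{gather*}
Since $o_j=0$ for large $|j|$, we obtain $o_0\le\sum_{j\ge0}d_j$ and
$o_0\le2\sum_{j<0}d_j$. If $o_0>0$, then $d_j>0$ for some $j<0$, and
\eqref{disp} forces $d_j=0$ for $j>m_0$. Thus
$\Pi'=\sum_{j=0}^{m_0}\Pi^{j\nu}$ has the required property.
\end{proof}

We next combine this bound with interpolation. Consider an action of $\Lambda$
on $\F^r$ of the form
\begin{gather}\label{aff}
v*w=R_vw^v+f_v,\qquad R_v\in\GL_r(\F),\quad f_v\in\F^r,\quad R_\sigma=\rho_\sigma I.
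\end{gather}

\begin{Proposition}\label{prop:orb}
Let $D$ be an essential divisor, and let $J_0$ be an abelian subvariety which
leaves $D$ invariant. If the action \eqref{aff} has a $J_0$-bounded orbit, then
it has a $(J_0+J(D))$-bounded orbit.
\end{Proposition}

\begin{proof}
Put $J=J(D)$ and $J_1=J_0+J$, and abbreviate $\mm_i=\mm_{D_i}$. Let the orbit of
$U$ lie in $L_{J_0}(\Pi_*)$, and put $w_N=(N\mu)*U$ for $N\ge0$.

\emph{Step 1: approximate fixed points.} Since $\Lambda$ is abelian,
\begin{gather}\label{diff}
v*w_N-w_N=\rho_{N\mu}\,(v*U-U)^{N\mu}\qquad(v\in\Lambda).
\end{gather}
Choose $i_0$ so that $\ord_{D_i}\rho_\mu=0$ for $|i|\ge i_0$. Fix $i\ge i_0$ and
$v$. For large $N$, the first factor on the right has order $|e(D)|>0$ along
$D_i$, and the second is regular along $D_i$. Thus
\begin{gather}\label{approx}
v*w_N\equiv w_N\pmod{\mm_i}\qquad\text{for all large }N.
\end{gather}
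Summing \eqref{diff} with $v=\mu$ gives
\begin{gather*}
w_N=U+\sum_{j=0}^{N-1}\rho_{j\mu}\,(\mu*U-U)^{j\mu}.
\end{gather*}
Each of $U$, $\rho_\mu$ and $\mu*U-U$ has only finitely many poles. So there is
$p\ge0$, independent of $i$ and $N$, with $w_N\in\mm_i^{-p}$.

\emph{Step 2: a uniform bound.} We show, for $s=-p,\dots,1$, that there is an
effective divisor $\Pi_s$ such that, for every large $i$,
\begin{gather}\label{ind}
w_N\in L_{J_1}(\Pi_s)+\mm_i^s\qquad\text{for all large }N.
\end{gather}
For $s=-p$ take $\Pi_s=0$. Assume \eqref{ind} for some $s\le0$. As $D_i$ comes
from $X/(H+J_1)$, it has a local equation $t$ which is invariant under $H+J_1$.
Write
\begin{gather*}
w_N=\ell+t^su,
\end{gather*}
where $\ell\in L_{J_1}(\Pi_s)$ and $u$ is regular along $D_i$. Put
$g=t^{-s}(\nu*\ell-\ell)$. For large $i$, the matrix $R_\nu$ is regular along
$D_i$. Then \eqref{approx}, with $v=\nu$, shows that $g$ is regular along $D_i$
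and that
\begin{gather*}
u=R_\nu u^\nu+g\qquad\text{on }D_i.
\end{gather*}

We have $g\in L_{J_1}(\Pi)\subset L_J(\Pi)$ for a divisor $\Pi$ which depends
only on $\Pi_s$, $R_\nu$ and $f_\nu$. By Lemma~\ref{lem:den}, the $J$-horizontal
poles of $u|_{D_i}$ are bounded by a fixed divisor $\Pi'$. Since
$u=t^{-s}(w_N-\ell)$, its $J_0$-horizontal poles are bounded by $\Pi_*+\Pi_s$.
Every $J_1$-horizontal divisor is $J$-horizontal or $J_0$-horizontal. So the
$J_1$-horizontal poles of $u|_{D_i}$ are bounded by the restriction of
$\Pi_{s+1}=\Pi'+\Pi_*+\Pi_s$.

By (A1), for large $i$, $u|_{D_i}$ is the restriction of some
$\ell'\in L_{J_1}(\Pi_{s+1})$. Then $w_N\in\ell+t^s\ell'+\mm_i^{s+1}$, which
proves \eqref{ind} for $s+1$.

\emph{Step 3: interpolation.} Put $\mathcal L=L_{J_1}(\Pi_1)^r$ and
$\Lambda'=\Z\sigma+\Z\nu$. For $v\in\Lambda'$, the divisor $D_i+v$ is again one
of the $D_j$. Let $i$ be large, and then let $N$ be large. By \eqref{ind}, we
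have $w_N\in\mathcal L+\mm_{D_i+v}$. As $R_v$ is regular along $D_i$, it follows
that $v*w_N\in v*\mathcal L+\mm_i$. Now \eqref{approx} gives
\begin{gather*}
w_N\in v*\mathcal L+\mm_i.
\end{gather*}
This can be achieved simultaneously for any finite set of $v\in\Lambda'$, for
every large $i$. Each $v*\mathcal L$ is a finite-dimensional affine space over
$\C(X/J_1)$. By Lemma~\ref{lem:int}(b), any finitely many of these spaces have a
common point, and hence all of them have a common point $U'$.

The $\Lambda'$-orbit of $U'$ lies in $\mathcal L$. Since $\Lambda'$ has finite
index in $\Lambda$, the full orbit is $J_1$-bounded.
\end{proof}

We can now prove our main result.

\begin{Theorem}\label{thm:main}
Let $T$ be an abelian hypergeometric term with essential divisors of two
different slopes. If $T$ has a telescoper, then either $T$ is summable or both
of the following hold.
\begin{itemize}
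\item[\rm(i)] Every essential divisor is elliptic. If $(E,q)$ and $(E',q')$
belong to two of them, then some isogeny $E'\to E$ maps $q'$ to a nonzero
multiple of $q$.
\item[\rm(ii)] We have $T=\Delta G+T_1$, where $G\in\F T$ and $T_1\in\F T$ is an
elliptic hypergeometric term.
\end{itemize}
\end{Theorem}

\begin{proof}
Assume that $T$ is not summable. The quotient $\F T/\Delta(\F T)$ is a vector
space over the field $\F^\sigma$ of $\sigma$-invariant functions, and $\tau$
acts on it by a semilinear bijection. Take $r\ge1$ minimal in \eqref{tel}, and
let $\mathbf T$ be the column vector $(T,T^\tau,\dots,T^{(r-1)\tau})$. Its
entries are linearly independent in the quotient. Hence
\begin{gather*}
\mathbf T^\tau=M\mathbf T+\Delta\mathbf G,\qquad
M\in\GL_r(\F^\sigma),\quad\mathbf G\in(\F T)^r.
\end{gather*}
This identity says exactly that the two affine bijections
\begin{gather*}
\sigma*W=W^\sigma-\mathbf T,\qquad\tau*W=M^{-1}(W^\tau-\mathbf G)
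\end{gather*}
of $(\F T)^r$ commute. Identifying $\F T$ with $\F$, we obtain an action of the
form \eqref{aff}.

Suppose that the orbit of some $U$ is $J$-bounded. Let $T_1$ be the first entry
of $U-\sigma*U=\mathbf T-\Delta U$. Then $T=\Delta U_1+T_1$, so $T_1\ne0$.
Moreover, $T_1^{j\sigma}$ is the first entry of $(j\sigma)*U-((j+1)\sigma)*U$.
Hence
\begin{gather}\label{T1}
\big\{T_1^{j\sigma}/T_1\colon j\in\Z\big\}\quad\text{is $J$-bounded}.
\end{gather}
This implies that every essential divisor $D$ is $J$-invariant. Indeed, with
$\mu$ as above, $T_1^{-j\mu}/T_1$ has order $-|e(D)|$ along $D+i\mu$ when $i$ is
large and $j$ is large in terms of $i$. So infinitely many translates of $D$
occur as poles in \eqref{T1}.

Let $D$ and $D'$ be essential divisors of different slopes, with associated data
$\nu,H,J=J(D)$ and $\nu',H',J'=J(D')$. Every orbit is $0$-bounded. So
Proposition~\ref{prop:orb}, applied to $D$, gives a $J$-bounded orbit, and
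therefore $D'$ is $J$-invariant. We may then apply the proposition to $D'$ with
$J_0=J$. This gives an $X_1$-bounded orbit, where $X_1=J+J'$. From now on, $T_1$
refers to this orbit. All essential divisors are $X_1$-invariant.

Since the slopes differ, $D'$ is not $H$-invariant and $D$ is not
$H'$-invariant. Thus $J\ne H$ and $J'\ne H'$. By the definition of $J$ and $J'$,
the divisors $D$ and $D'$ are elliptic, with maps $\chi\colon X\to E$ and
$\chi'\colon X\to E'$. Also, $J$ and $J'$ have codimension one in $H$ and $H'$.
As $X=H+H'$, the codimension of $X_1$ is at most two. The map
$(\chi,\chi')\colon X\to E\times E'$ is surjective and vanishes on $X_1$.
Therefore
\begin{gather*}
X_1=(\ker\chi\cap\ker\chi')^\circ.
\end{gather*}

The homomorphism $\chi'|_H$ is nonzero and vanishes on $J=(\ker\psi)^\circ$. So
there is an isogeny $\alpha\colon E'\to E$ such that $\alpha\chi'|_H$ is a
nonzero multiple of $\psi$. In particular, $\alpha\chi'(\nu)=Nq$ with $N\ne0$.
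In $\Lambda$ there is a relation $a\nu=b\nu'+c\sigma$ with $a,c\ne0$. Applying
$\alpha\chi'$ gives
\begin{gather}\label{base}
c\,\alpha(q')=aNq.
\end{gather}
This proves (i) for divisors of different slopes. Two divisors of the same slope
are compared through a third one of another slope.

By \eqref{base}, the homomorphism $c\,\alpha\chi'-aN\chi$ vanishes at $\sigma$,
hence on $H_\sigma$. It follows that $X_2=(H_\sigma\cap\ker\chi)^\circ$ is
contained in $X_1$. It has codimension one in $H_\sigma$, and \eqref{T1} holds
with $J=X_2$. Write $\dv_h$ for the $X_2$-horizontal part of the divisor of a
function, and put
\begin{gather*}
S=\max_{j\in\Z}\big({-}\dv_h(T_1^{j\sigma}/T_1)\big),\qquad\rho=T_1^\sigma/T_1,
\end{gather*}
where the maximum is taken coefficientwise. By \eqref{T1}, $S$ is a divisor. It
is effective, as one sees by taking $j=0$. From
$T_1^{(j+1)\sigma}/T_1=\rho\,(T_1^{j\sigma}/T_1)^\sigma$ we get
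\begin{gather*}
\dv_h\rho=S^\sigma-S.
\end{gather*}

The remaining part of the divisor of $\rho$ comes from $X/X_2$, so its class is
trivial on $X_2$. Hence the homomorphism $x\mapsto\phi_S(x)|_{X_2}$ vanishes at
$\sigma$. It then vanishes on $H_\sigma$, which contains $X_2$. By (A2), $S$ is
$X_2$-invariant. Being horizontal, it is zero. Thus $\rho$ has no
$X_2$-horizontal zeros or poles, so it is constant on the general cosets of
$X_2$. This means that $T_1$ is elliptic, and proves (ii).
\end{proof}

Together, the two theorems give a statement about actual identities.

\begin{Corollary}\label{cor:main}
Let $T(n,k)$ have a free variable $z$. Suppose that $\sum_{k=0}^nT(n,k)$ has a
closed form or, more generally, satisfies a nontrivial recurrence \eqref{rec}.
Then there is a dense open subset of $Z$ with the following property. For each
$z$ in it at which $T$ has two different slopes, the term $T$ is summable or
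satisfies {\rm(i)} and {\rm(ii)} of Theorem~{\rm\ref{thm:main}}.
\end{Corollary}

\begin{proof}
Theorem~\ref{thm:free} gives a telescoper on $Z\times X$. It restricts to a
telescoper for all $z$ in a dense open set, and we apply Theorem~\ref{thm:main}.
\end{proof}

\begin{Remark}
The condition on slopes cannot be dropped, because every product
$T(n,k)=a_kb_n$ of abelian hypergeometric terms has a telescoper with $r=1$ and
$G=0$. Both alternatives of the theorem occur. If $T$ has two slopes, then
$\Delta T$ is a summable term with the same slopes. The second alternative is
realized by the Frenkel--Turaev summand, see Remark~\ref{rem:g1}.
\end{Remark}

\section{Sums involving Riemann and cubic theta functions}\label{sec:theta}

We first show that a single factorial of higher genus forces a summand to
telescope.

\begin{Corollary}\label{cor:ample}
Let $\pi\colon X\to A$ be a homomorphism to an abelian variety with $\dim A\ge2$
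and $\pi(H_\sigma)=A$. Let $S$ be an ample effective divisor on $A$. Suppose
that $T$ has two different slopes, and that all components of $\pi^{-1}(S)$ are
essential. If $T$ has a telescoper, then $T$ is summable.
\end{Corollary}

\begin{proof}
Otherwise Theorem~\ref{thm:main}(ii) applies. The essential divisors are
translates of zeros or poles of the term ratio of $T_1$. So they are invariant
under a subvariety $X_2$ of codimension one in $H_\sigma$. Then $S$ is invariant
under $\pi(X_2)$, which has positive dimension. This is impossible for an ample
divisor.
\end{proof}

Now let $\Theta$ be a Riemann theta function of genus $g$ with half-integer
characteristic and period matrix $B$, and let $A=\C^g/(\Z^g+B\Z^g)$. With the
notation \eqref{fact} and $\alpha=a+c-q$, consider the sum
\begin{gather}\label{FTg}
\Phi(n)=\sum_{k=0}^n\frac{\Theta(\alpha+2kq)}{\Theta(\alpha)}\,
\frac{[\alpha]_k[a+z]_k[a-z]_k[c-b]_k[b+c+(n-1)q]_k[-nq]_k}
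{[q]_k[c-z]_k[c+z]_k[a+b]_k[a-b+(1-n)q]_k[a+c+nq]_k}.
\end{gather}
For $g=1$ and odd $\Theta$, the Frenkel--Turaev summation, in the form of a
Taylor expansion given in \cite{Sc,SY}, states that
\begin{gather}\label{FT1}
\Phi(n)=\frac{[a+c]_n[c-a]_n[b+z]_n[b-z]_n}{[a+b]_n[b-a]_n[c+z]_n[c-z]_n}.
\end{gather}
In higher genus, not only does this evaluation fail, but nothing can take its
place. Below, \emph{very general} means outside a countable union of proper
closed subsets.

\begin{Corollary}\label{cor:FT}
Let $g\ge2$, and let $(a,b,c,q)\in A^4$ be very general. Then the sum
\eqref{FTg} satisfies no nontrivial linear recurrence in $n$ whose coefficients
are abelian functions of $z$ and $nq$.
\end{Corollary}

\begin{proof}
Take $Z=A$ and $X=A\times A$, with coordinates $x=kq$ and $y=nq$. The multiples
of $q$ are dense in $A$. Put
\begin{gather*}
(a_1,\dots,a_6)=(\alpha,\ a+z,\ a-z,\ c-b,\ b+c-q+y,\ -y),\qquad b_j=a+c-a_j,\\
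P(x)=\Theta(\alpha+2x),\qquad
\mathsf a(x)=\prod_{j=1}^6\Theta(a_j+x),\qquad
\mathsf b(x)=\prod_{j=1}^6\Theta(b_j+x).
\end{gather*}
The ratios of the summand $T$ are
\begin{gather*}
\rho_\sigma=\frac{P(x+q)\,\mathsf a(x)}{P(x)\,\mathsf b(x)},\qquad
\rho_\tau=\frac{\Theta(a_5+x)\,\Theta(a_6-q)\,\Theta(b_5-q+x)\,\Theta(b_6)}
{\Theta(a_5)\,\Theta(a_6-q+x)\,\Theta(b_5-q)\,\Theta(b_6+x)}.
\end{gather*}
In each quotient, the formal squares of the arguments have the same sum in the
numerator and in the denominator. By the quasi-periodicity of $\Theta$, both
quotients are therefore abelian functions of $x$, $y$ and $z$. The variable $z$
is free.

Suppose there is a recurrence. By Theorem~\ref{thm:free}, $T$ has a telescoper
for very general $z$. The components of $\Theta(a+z+x)=0$ are essential of slope
$0$, and those of $\Theta(x-y)=0$ are essential of slope $-1$.
Corollary~\ref{cor:ample}, with $\pi(x,y)=x$, shows that $T$ is summable. Thus
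$\rho_\sigma u^\sigma-u=1$ for an abelian function $u$.

We exclude this by Gosper's argument~\cite{Go}. Fix very general $y$ and $z$,
and write $u(x)=\mathsf b(x-q)v(x)/P(x)$. Then
\begin{gather*}
\mathsf a(x)v(x+q)-\mathsf b(x-q)v(x)=P(x).
\end{gather*}
Suppose that $v$ has a pole. Among the poles in its orbit under $\Z q$, the last
one is a zero of $\mathsf b(x-q)$ and the first one is a zero of
$\mathsf a(x-q)$. But all differences $a_j-b_l$ are very general, so no zero
divisor of $\mathsf a$ lies in the orbit of a zero divisor of $\mathsf b$. Hence
$v$ is entire and nonzero. Its divisor on $A$ is effective and is numerically
equivalent to $4-6=-2$ times the theta divisor. This is impossible.
\end{proof}

\begin{Remark}\label{rem:g1}
The last paragraph of the proof is also valid for $g=1$. In that case the
summand has a telescoper, by \eqref{FT1} and Theorem~\ref{thm:free}, and it is
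not summable. So the second alternative of Theorem~\ref{thm:main} does occur.
\end{Remark}

\begin{Example}
Bhargava's cubic theta function~\cite{Bh} is
\begin{gather*}
\gamma(z,a;p)=\sum_{k,l\in\Z}p^{k^2+kl+l^2}a^{k+l}z^{k-l}.
\end{gather*}
Put $p=e^{2\pi it}$, $az=e^{2\pi ix_1}$ and $a/z=e^{2\pi ix_2}$. Then $\gamma$ is
the Riemann theta function of genus two, in the variables $(x_1,x_2)$, with
period matrix $B=t\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$.
Corollaries~\ref{cor:ample} and~\ref{cor:FT} therefore apply to the cubic
shifted factorials
\begin{gather*}
\prod_{j=0}^{k-1}\gamma\big(zq_1^j,aq_2^j;p\big)
\end{gather*}
with very general bases $q_1$ and $q_2$. In the cubic theta summations
of~\cite{SY}, one of the two bases equals $1$, so the summation index moves
along an elliptic curve in $A$. Our results show that a restriction of this kind
is necessary. If an uncancelled cubic factorial occurs in a closed-form
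summation with a free variable and two slopes, and its base generates a dense
subgroup of $A$, then the sum telescopes.
\end{Example}

\end{document}
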